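\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,array,enumitem}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Explicit Scale Filters:\\ One-Step Balance and Stationary Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the stationary moment theorem of Livieri and Palmari
for explicit scale filters, under its original assumptions. If the update has
moment index $p$, the moment boundary of the tracking error is $p$ below unit
persistence and, when $p>1$, is $p-1$ at unit persistence. We obtain both sides
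of the second boundary from one stationary transition and two tangent-line
inequalities for a convex power. A single exponential estimate controls
negative errors and also settles bounded drivers. The proof needs no excursion
estimate, maximal inequality or recurrence theorem. It also shows that the
condition $p>1$ is necessary at unit persistence, and that the driver need not
be monotone when the target has no shocks.
\end{abstract}

\section{Introduction}\label{sec:intro}

A scale filter follows the log variance of a series by adding, at each date, a
fixed function of the latest standardised observation. If the filter and the
latent log variance have the same intercept and the same persistence $\varphi$,
the tracking error is a Markov chain on the real line. The moments of its
invariant law decide which long-run losses are finite.

\citet[Theorem~3.1]{lp} identify these moments. When the update has moment
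index $p$, the boundary is $p$ for $\varphi<1$ and falls to $p-1$ at
$\varphi=1$. Their proof, the only one known to us, counts long excursions for
the lower bound and combines a Lyapunov function with Markov-chain recurrence
theory for the rest. This paper gives a shorter proof of the whole theorem. The
drop from $p$ to $p-1$ is already visible in one stationary step, from an error
$X$ to an error $Y$ with the same law.

\paragraph{Why one moment is lost}
The step from $X$ to $Y$ crosses each level upwards and downwards with equal
probability. The expected rise of $F(u)=(u^+)^p$ therefore equals its expected
fall, even though $F(X)$ has no mean. The expected rise is infinite, because
the update has no $p$th moment. At $\varphi=1$ the error can fall only by an
integrable amount, so the expected fall of $F$ is at most a constant times
$\E(X^+)^{p-1}$. That moment must be infinite.

\paragraph{Why no more is lost}
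For $\varphi<1$ the error is a geometrically weighted sum of its updates and
inherits their moments of order $q<p$. We may then equate $\E(Y^+)^q$ and
$\E(X^+)^q$ without truncation. Convexity turns this equality into a bound on
the moment of order $q-1$ that is free of $\varphi$. Letting $\varphi\uparrow1$
produces the invariant law at unit persistence together with its finite
moments.

\paragraph{Relation to existing work}
The theorem belongs to \citet{lp}, and we keep several of their calculations:
the dominated-convergence limits for large errors, the second-order bound on
the exponential for bounded drivers, and the weak-limit argument as
$\varphi\uparrow1$. We reprove each of them and invoke no result of that paper.
Its Proposition~A.1, which adapts the large-jump argument presented by
\citet{zachary}, gives a pointwise lower bound on the tail. The theorem does
not need that bound. Table~\ref{tab:map} lists what is replaced.

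The individual devices are classical. For a reflected random walk with i.i.d.\
increments, the loss of one moment is due to \citet{kw}, with simpler proofs by
\citet{lemoine} and \citet{wolff}. Equating moments across a stationary
recursion is the method of \citet{kingman}. \citet{korshunov} uses equilibrium
identities for both existence and non-existence of moments when the drift
vanishes at infinity. The balance of level crossings is familiar in queueing
\citep{brill}, and its integrated form for variables without a mean is a case
of an observation of \citet{simons}. The exponential estimate follows
\citet{hajek}, and existence follows \citet{kb}. Reducing uniqueness to the
absence of mutually singular invariant measures is a textbook argument. Our
contribution is to assemble these devices into a short proof for the filter,
whose increments depend on the state and have no moment bound uniform in it.

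\begin{table}[ht]
\centering\footnotesize
\caption{The two proofs compared.}\label{tab:map}
\begin{tabular}{>{\raggedright\arraybackslash}p{0.17\linewidth}
>{\raggedright\arraybackslash}p{0.40\linewidth}
>{\raggedright\arraybackslash}p{0.33\linewidth}}
\toprule
Claim & \citet{lp} & This paper\\
\midrule
Infinite moments & Disjoint excursions on a two-sided stationary path;
Kolmogorov's maximal inequality; integration of tail bounds &
Crossing identity and one tangent\\[2pt]
Finite moments & Drift of $1+(u^+)^q+e^{-ku}$ in three regimes; truncation
under the invariant law & Geometric series and one tangent\\[2pt]
Bounded drivers & A further drift argument, for $\cosh(ku)$ &
The lemma already needed for negative errors\\[2pt]
Uniqueness & $n$-step densities; $\psi$-irreducibility; recurrence theorems &
One-step overlap near zero\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Roadmap}
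Section~\ref{sec:model} sets up the recursion. Section~\ref{sec:main} states
the theorem and two by-products, and Section~\ref{sec:conclusion} concludes.
Appendix~\ref{app:proofs} contains the complete proofs.

\section{Explicit scale filters}\label{sec:model}

The latent log variance satisfies $x_{n+1}=\omega+\varphi x_n+s\eta_{n+1}$ and
generates the observation $y_{n+1}=e^{x_n/2}\varepsilon_{n+1}$. The filter with
\emph{driver} $g$ and gain $a$ is
$\lambda_{n+1}=\omega+\varphi\lambda_n+a\,g(y_{n+1}e^{-\lambda_n/2})$. Its
error $E_n=\lambda_n-x_n$ obeys
\begin{equation}\label{eq:chain}
 E_{n+1}=\varphi E_n+a\,g\bigl(e^{-E_n/2}\varepsilon_{n+1}\bigr)-s\eta_{n+1}.
\end{equation}

\paragraph{Notation and terminology}
We write $u^+=\max\{u,0\}$ and $\mu(f)=\int f\,\mathrm d\mu$.
\begin{itemize}
\item $(\varepsilon,\eta)$ is a generic innovation pair, with $\eta=0$ by
convention when $s=0$. The moment index of $\varepsilon$ is
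$\nu=\sup\{\beta>0:\E|\varepsilon|^\beta<\infty\}$.
\item $D_u=a\,g(e^{-u/2}\varepsilon)-s\eta$ is the update at state $u$. The
transition kernel $P_\varphi(u,\cdot)$ is the law of $\varphi u+D_u$.
\item A \emph{stationary pair} $(X,Y)$ consists of a variable $X$, independent
of $(\varepsilon,\eta)$ and with a $P_\varphi$-invariant law, and
$Y=\varphi X+D_X$. Thus $X$ and $Y$ have the same law.
\end{itemize}

\section{Stationary moments and persistence}\label{sec:main}

The following statement has the hypotheses and conclusions of
\citet[Theorem~3.1]{lp}, who write $\kappa_g$ and $\nu_\varepsilon$ for our
$\kappa$ and $\nu$.

\begin{theorem}[Stationary moment boundary]\label{thm:main}
Consider \eqref{eq:chain} with $a>0$, $s\ge0$ and $\varphi\in[0,1]$. The driver
is continuous, with $\inf g>-\infty$ and $g(0)<0$. The innovation pairs are
i.i.d., have independent components and are independent of $E_0$, and
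$\Prob(\varepsilon=0)=0$. When $s>0$, $\eta$ is centred and has an everywhere
positive density. When $s=0$, $\varepsilon$ has an everywhere positive density,
$g$ is even and $C^1$, and $g'>0$ on $(0,\infty)$.
\begin{enumerate}[label=(\roman*)]
\item \emph{Unbounded drivers.} Assume that, for some $\kappa>0$, the ratio
$g(z)/|z|^\kappa$ lies between two positive constants for all large $|z|$.
Assume also that $0<\nu<\infty$, that $\E|\varepsilon|^\nu=\infty$ and, when
$s>0$, that $\E e^{\theta s|\eta|}<\infty$ for some $\theta>\nu/2$. Set
$p=\nu/\kappa$. For each $\varphi<1$, and also for $\varphi=1$ when $p>1$,
there is exactly one invariant probability $\pi_\varphi$. For $r>0$,
\[
 \pi_\varphi(|u|^r)<\infty\quad\Longleftrightarrow\quad
 \begin{cases} r<p, & \varphi<1,\\ r<p-1, & \varphi=1.\end{cases}
\]
When $p>1$ and $\varphi\uparrow1$ with $a$ and $s$ fixed,
$\pi_\varphi\Rightarrow\pi_1$. The moment $\pi_\varphi(|u|^r)$ tends to
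$\pi_1(|u|^r)$ for $r<p-1$, and to infinity for $p-1\le r<p$.
\item \emph{Bounded drivers.} Assume that $g$ is bounded, that
$\liminf_{u\to-\infty}\E g(e^{-u/2}\varepsilon)>0$ and, when $s>0$, that
$\E e^{\theta|\eta|}<\infty$ for some $\theta>0$. For each $\varphi\in[0,1]$
there is exactly one invariant probability $\pi_\varphi$, and
$\sup_{\varphi\in[0,1]}\pi_\varphi(e^{k|u|})<\infty$ for some $k>0$. As
$\varphi\uparrow1$, $\pi_\varphi\Rightarrow\pi_1$ and every moment converges.
\end{enumerate}
\end{theorem}

The argument gives two further conclusions at no extra cost.

\begin{corollary}[Scope of the assumptions]\label{cor:scope}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item When $s=0$, Theorem~\ref{thm:main} holds without the requirements that
$g$ be even and that $g'>0$ on $(0,\infty)$.
\item In the setting of part~(i), there is no invariant probability if
$\varphi=1$ and $p\le1$.
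\end{enumerate}
\end{corollary}

\begin{remark}[Nonmonotone drivers]
By Fatou's lemma, a bounded driver with $\liminf_{|z|\to\infty}g(z)>0$ meets
the restoring condition of part~(ii). Corollary~\ref{cor:scope}(a) therefore
covers, at $s=0$, the Gaussian density-power driver, which is a positive
multiple of $(1+\beta)e^{-\beta z^2/2}(z^2-1)+\beta(1+\beta)^{-1/2}$ with
$\beta>0$. \citet[Remark~3.4]{lp} note that their proof does not automatically
include this case.
\end{remark}

\paragraph{Proof mechanism}
For $q>1$, the convex function $F(u)=(u^+)^q$ satisfies
\[
 F'(X)(Y-X)\;\le\;F(Y)-F(X)\;\le\;F'(Y)(Y-X).
\]
Its increments are thus of order $(X^+)^{q-1}$. The right-hand inequality, with
$q<p$, bounds the stationary moment of order $q-1$. The left-hand inequality,
with $q=p$, forces the moment of order $p-1$ to be infinite at unit
persistence. These are Steps~2 and~3 of Appendix~\ref{app:main}.

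\section{Conclusion}\label{sec:conclusion}

The moment lost at unit persistence is the power lost in differentiating $u^q$.
Stationarity balances the rises and falls of this function, and its two
tangents give the two sides of the boundary. The rest of the theorem requires
only an exponential bound, a geometric series and weak compactness.

\appendix
\section{Proofs}\label{app:proofs}

Constants $c,C>0$ may depend on $a$, $s$, $g$, the innovation laws and the
moment order, but never on $u$, $n$ or $\varphi$. Put $b=-a\inf g$. Then
\begin{equation}\label{eq:basic}
 D_u\ge-b-s\eta\quad\text{for all }u,\qquad
 D_u\to a\,g(0)-s\eta\quad\text{as }u\to\infty .
\end{equation}
We use Fatou's lemma for weak convergence: if $\mu_n\Rightarrow\mu$ and $W\ge0$
is continuous, then $\mu(W)\le\liminf\mu_n(W)$.

\subsection{Invariant laws and exponential moments}\label{app:lemmas}

Both lemmas hold under the assumptions of either part of
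Theorem~\ref{thm:main}, whatever the value of $p$.

\begin{lemma}[Invariant laws]\label{lem:inv}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For each $\varphi\in[0,1]$ there is at most one invariant probability
$\pi_\varphi$.
\item If the chain started at $E_0=0$ is tight, then $\pi_\varphi$ exists and
$\pi_\varphi(W)\le\sup_n\E W(E_n)$ for every continuous $W\ge0$.
\item If the laws $\pi_\varphi$, $\varphi<1$, exist and are tight, then $\pi_1$
exists and $\pi_\varphi\Rightarrow\pi_1$ as $\varphi\uparrow1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Say that a measure \emph{covers} an interval if it charges every Borel
subset of positive length. There is $\delta>0$ such that the law of $D_u$
covers $(-\delta,\delta)$ for every $u$. For $s>0$, condition on $\varepsilon$.
For $s=0$, we have $g(0)<0<\sup g$, so the range of $ag$ contains some
$(-\delta,\delta)$. A $C^1$ map sends null sets to null sets, so a non-null
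subset of this interval has a non-null preimage under $ag$. That preimage is
charged by $e^{-u/2}\varepsilon$.

Let $\mu\ne0$ be a finite invariant measure, and let $m$ be the $\mu$-essential
infimum of $|u|$. If $m>0$, the chain can enter $(-m,m)$ in one step from every
point of $\{|u|<m+\delta\}$. This set has positive measure while $(-m,m)$ has
none, contradicting invariance. Hence $m=0$, and $\mu$ charges
$J=(-\delta/2,\delta/2)$. Since $P_\varphi(u,\cdot)$ covers $J$ for all
$u\in J$, so does $\mu=\mu P_\varphi$. Two such measures therefore cannot be
mutually singular. But if $\sigma\ne0$ were the difference of two invariant
probabilities, its Jordan parts $\sigma^\pm$ would be nonzero, mutually
singular and invariant: $\sigma^\pm P_\varphi\ge(\sigma P_\varphi)^\pm
=\sigma^\pm$, and the two sides have the same total mass.

(b), (c) By the continuous mapping theorem, $\varphi_n\to\varphi$ and
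$\mu_n\Rightarrow\mu$ imply $\mu_nP_{\varphi_n}\Rightarrow\mu P_\varphi$. For
(b), let $\mu_n$ be the average of the laws of $E_0,\dots,E_{n-1}$. These
averages are tight, and $\mu_nP_\varphi-\mu_n$ has total variation at most
$2/n$. Any subsequential limit is thus invariant, and Fatou's lemma gives the
bound. For (c), take $\mu_n=\pi_{\varphi_n}$ with $\varphi_n\uparrow1$. Every
subsequential limit is $P_1$-invariant, and by~(a) all of them coincide.
\end{proof}

\begin{lemma}[Exponential moments]\label{lem:exp}
Let $E_0=0$. Then $\sup_{n\ge0,\,\varphi\in[0,1]}\E e^{tE_n}<\infty$ for
$t=-\nu/2$ under part~(i), and for all sufficiently small $|t|>0$ under
part~(ii).
\end{lemma}

\begin{proof}
It suffices to show that $M(u)=\E e^{tD_u}$ is bounded and that
$\limsup_{tu\to\infty}M(u)<1$. Indeed, choose $\rho<1$ and $L>0$ with
$M(u)\le\rho$ whenever $tu>L$. Since $t\varphi u\le(tu)^+$,
\[
 \E e^{t(\varphi u+D_u)}\le\rho\,e^{tu}+e^L\sup M\qquad\text{for all }u,
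\]
and iteration gives the bound.

Under~(i), \eqref{eq:basic} dominates $e^{tD_u}$ by the integrable variable
$e^{\nu(b+s\eta)/2}$. As $u\to-\infty$, $D_u\to\infty$ almost surely because
$\varepsilon\ne0$. Hence $M$ is bounded and $M(u)\to0$.

Under~(ii), $|D_u|\le a\sup|g|+s|\eta|$, which has an exponential moment. For
small $|t|$, the inequality $e^y\le1+y+y^2e^{|y|}$ gives
$M(u)\le1+t\,\E D_u+Ct^2$, with $C$ independent of $t$. The mean $\E D_u$ is
bounded, tends to $a\,g(0)<0$ as $u\to\infty$, and has a positive lower limit
as $u\to-\infty$. Hence $M$ is bounded, and
$\limsup_{tu\to\infty}M(u)\le1-c|t|+Ct^2<1$ for small $|t|>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}
Uniqueness is Lemma~\ref{lem:inv}(a). Under~(ii), Lemmas~\ref{lem:exp}
and~\ref{lem:inv}(b) show that $\pi_\varphi$ exists and
$\pi_\varphi(e^{ku}+e^{-ku})\le C$ for some $k>0$. Lemma~\ref{lem:inv}(c) then
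gives weak convergence, and uniform integrability gives convergence of all
moments. This proves~(ii).

Now assume~(i). We have $c|z|^\kappa-C\le g(z)\le C(1+|z|^\kappa)$ for all $z$,
so
\begin{equation}\label{eq:envelope}
 |D_u|\le C\bigl(1+e^{-\kappa u/2}|\varepsilon|^\kappa+|\eta|\bigr),\qquad
 e^{-\kappa u/2}|\varepsilon|^\kappa\le C\bigl(1+D_u^++|\eta|\bigr).
\end{equation}
All moments of $\eta$ are finite and $\kappa p=\nu$. Therefore, for every $u$,
\begin{equation}\label{eq:incr}
 \E|D_u|^q\le C\bigl(1+e^{-\nu u/2}\bigr)\quad(0<q<p),\qquad
 \E(D_u^+)^p=\infty .
\end{equation}

\emph{Step 1: finite moments below unit persistence.}
Let $\varphi<1$, $0<q<p$ and $E_0=0$. By \eqref{eq:incr} and
Lemma~\ref{lem:exp}, the updates $\Delta_n=E_n-\varphi E_{n-1}$ satisfy
$\sup_n\E|\Delta_n|^q<\infty$. Since $E_n=\sum_{j=1}^n\varphi^{n-j}\Delta_j$,
also $\sup_n\E|E_n|^q<\infty$, by Minkowski's inequality if $q\ge1$ and by
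subadditivity of $y\mapsto y^q$ if $q<1$. By Lemma~\ref{lem:inv}(b),
$\pi_\varphi$ exists and
\begin{equation}\label{eq:below}
 \pi_\varphi(|u|^q)<\infty\quad(0<q<p),\qquad
 \sup_{\varphi<1}\pi_\varphi\bigl(e^{-\nu u/2}\bigr)<\infty .
\end{equation}

\emph{Step 2: a bound uniform in the persistence.}
Let $1<q<p$ and $F(u)=(u^+)^q$, and take a stationary pair with $\varphi<1$.
Because $Y\le X^++D_X$ and $F$ is nondecreasing and convex,
\[
 F(Y)-F(X)\le F(X^++D_X)-F(X^+)\le D_X\,F'(X^++D_X).
\]
The last term is at most $q(X^++|D_X|)^q$ in absolute value, so all terms are
integrable by \eqref{eq:incr} and \eqref{eq:below}. The left side has mean
zero. Hence
\[
 \E H(X)\ge0,\qquad\text{where }H(u)=\E\bigl[D_u\,F'(u^++D_u)\bigr]
\]
does not involve $\varphi$. As $u\to\infty$, \eqref{eq:basic} and dominated
convergence give
\[
 \frac{H(u)}{u^{q-1}}=\E\bigl[D_u\,F'(1+D_u/u)\bigr]\longrightarrow
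 q\,a\,g(0)<0;
\]
for $u\ge1$, \eqref{eq:envelope} supplies the integrable bound
$C(1+|\varepsilon|^\kappa+|\eta|)^q$. Choose $L>0$ with $H(u)\le-cu^{q-1}$ for
$u>L$. For $u\le L$ we have $H(u)\le q\,\E(L+|D_u|)^q$, so \eqref{eq:incr}
yields
\[
 H(u)\le C\bigl(1+e^{-\nu u/2}\bigr)-c\,(u^+)^{q-1}\qquad\text{for all }u .
\]
Together with $\E H(X)\ge0$ and \eqref{eq:below}, this gives
$\E(X^+)^{q-1}\le C$. The negative part of $X$ is controlled by
\eqref{eq:below}, and so
\begin{equation}\label{eq:uniform}
 \sup_{\varphi<1}\pi_\varphi(|u|^r)<\infty\qquad(0<r<p-1).
\end{equation}

\emph{Step 3: infinite moments.}
Let $F(u)=(u^+)^p$ and take any stationary pair. By \eqref{eq:incr},
$\E[F(Y)\mid X]=\infty$. Hence $\E F(X)=\E F(Y)=\infty$, which with Step~1
settles the case $\varphi<1$.

If real variables $U$ and $V$ have the same law, subtracting
$\Prob(U>t,V>t)$ from $\Prob(V>t)=\Prob(U>t)$ gives
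$\Prob(U\le t<V)=\Prob(V\le t<U)$. Integrating over $t$ gives the crossing
identity
\begin{equation}\label{eq:cross}
 \E(V-U)^+=\E(U-V)^+\in[0,\infty].
\end{equation}
Let $\varphi=1$ and $p>1$, and take $U=F(X)$ and $V=F(Y)$. The left side of
\eqref{eq:cross} is infinite, by conditioning on $X$. Convexity and
\eqref{eq:basic} bound the right side:
\[
 \infty=\E\bigl(F(X)-F(Y)\bigr)^+\le\E\bigl[F'(X)(X-Y)^+\bigr]
 \le p\,\E(X^+)^{p-1}\;\E(b+s|\eta|).
\]
Thus $\E(X^+)^{p-1}=\infty$ under any invariant law at $\varphi=1$.

\emph{Step 4: passage to unit persistence.}
Let $p>1$. By \eqref{eq:uniform} and Lemma~\ref{lem:inv}(c), $\pi_1$ exists and
$\pi_\varphi\Rightarrow\pi_1$. Fatou's lemma gives
\[
 \pi_1(|u|^r)\le\liminf_{\varphi\uparrow1}\pi_\varphi(|u|^r)\qquad(r>0).
\]
For $r<p-1$ the right side is finite, and \eqref{eq:uniform} at a slightly
larger order gives uniform integrability, hence convergence of the moments. For
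$r\ge p-1$ the left side is infinite by Step~3, so the moments tend to
infinity. This proves~(i).
\end{proof}

\subsection{Proof of Corollary~\ref{cor:scope}}

\begin{proof}
(a) The proof above uses neither evenness nor the sign of $g'$.

(b) For $p\le1$, \eqref{eq:incr} gives $\E D_u^+=\infty$ for every $u$. A
stationary pair at $\varphi=1$ would then have $\E(Y-X)^+=\infty$, whereas
$\E(X-Y)^+\le\E(b+s|\eta|)<\infty$ by \eqref{eq:basic}. This contradicts
\eqref{eq:cross}.
\end{proof}

\end{document}
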